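\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\M{{\mathcal M}}
\newcommand\N{{\mathcal N}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Sc{{\mathcal S}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Gc{{\mathcal G}}
\newcommand\eps{\varepsilon}
\newcommand\eig{\operatorname{eig}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\one{\mathbf 1}

\begin{document}

\title{The Horn problem in von Neumann algebras of type III}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to norm closure, the possible sums of self-adjoint normal functionals with prescribed unitary orbits on a von Neumann algebra of type III with separable predual. The answer is a family of Horn inequalities at almost every point of the flow of weights. We also solve the additive and multiplicative problems in the Haagerup $L^p$-spaces. No amenability or embeddability is assumed.
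\end{abstract}

\maketitle

\section{Introduction and summary of results}

The problem of describing the spectrum of a sum of Hermitian matrices in terms of the spectra of the summands goes back to Weyl~\cite{W12}. Horn~\cite{H62} proposed a list of linear inequalities, and the work of Klyachko~\cite{Kl98} and of Knutson and Tao~\cite{KT99} showed that the list is correct; see~\cite{Fu00} for a survey. Klyachko~\cite{Kl00} also showed that the same inequalities govern the logarithms of the singular values of products.

These theorems have counterparts in algebras with a trace. In type I$_\infty$, sums of compact operators were studied by Friedland~\cite{Fr00} and Fulton~\cite{Fu00b}, and were characterized by Bercovici, Li and Timotin~\cite{BLT09}. In type II$_1$, the additive inequalities were proved for embeddable factors in~\cite{BL01} and for all factors in~\cite{BCDLT10}. The multiplicative problem in finite algebras was solved by Bercovici, Collins, Dykema and Li~\cite{BCDL}.

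Here we treat type III. The spectrum of a bounded operator in a type III factor carries no multiplicities, so the objects that correspond to Hermitian matrices are the self-adjoint normal functionals and, more generally, the elements of the Haagerup spaces $L^p(\M)$. A single unitary orbit of functionals is well understood. After the work of Connes and St{\o}rmer~\cite{CS78} and of Connes, Haagerup and St{\o}rmer~\cite{CHS85}, the closed orbits of positive functionals were classified by Haagerup and St{\o}rmer~\cite{HS90} in terms of the flow of weights. Closed convex hulls of orbits were studied by Hiai and Nakamura~\cite{HN91}. We know of no earlier description of the sum of two given orbits.

For positive functionals our answer is as follows. Such a functional $\varphi$ has a singular number function $s_\varphi(x,t)$, where $x$ is a point of the flow of weights and $t>0$. A functional $\omega$ is a norm limit of sums $u\varphi u^*+v\psi v^*$, with $u,v$ unitary, if and only if $\omega(1)=\varphi(1)+\psi(1)$ and, for almost every $x$,
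\[
\int_{\delta F_K}s_\omega(x,t)\,dt\le\int_{\delta F_I}s_\varphi(x,t)\,dt+\int_{\delta F_J}s_\psi(x,t)\,dt
\]
for all $\delta>0$ and all Horn triples $(I,J,K)$ with $1\notin I\cup J$. Here $F_I$ is the union of the intervals $(i-1,i)$, $i\in I$. In a factor of type III$_\lambda$, $0<\lambda<1$, the variable $x$ can be dropped and $s_\varphi(\lambda t)=\lambda^{-1}s_\varphi(t)$. This function is not integrable at $0$ unless $\varphi=0$, so the Ky Fan inequalities say nothing. Even so, the whole matrix problem is contained in the type III problem (Proposition~\ref{prop:contains}). All our statements concern norm closures; we do not claim that the approximations can be made exact.

Necessity of the inequalities comes from the theory of finite factors, applied in the fibres of the continuous core. For sufficiency, a solution in each fibre is not enough, because the solution must be homogeneous under the dual action. We solve a matrix problem on a range of eigenvalues of logarithmic length $L$ and average the solutions along the flow. The errors at the ends of the range stay bounded, while the total mass grows like $L$. Spreading mass over many logarithmic scales in this way is familiar from the embezzling states of~\cite{vDH03}. The use of interpolation between Horn data to absorb errors comes from~\cite{BLT09}, and is also used in~\cite{BCDL}.

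Our main results are Theorems~\ref{thm:add} and~\ref{thm:mult}. Sections~\ref{sec:horn} and~\ref{sec:III} collect what we need about Horn tuples and about type III algebras. Section~\ref{sec:ineq} proves the inequalities, and Section~\ref{sec:transfer} carries out the averaging. The additive and multiplicative problems are solved in Sections~\ref{sec:add} and~\ref{sec:mult}, and Section~\ref{sec:factors} specializes the results to factors.

\section{Preliminaries on Horn tuples, matrices and finite factors}\label{sec:horn}

\subsection{Horn tuples}
Fix $m\ge2$. Let $I_j=\{i_j(1)<\dots<i_j(r)\}$, $1\le j\le m$, be subsets of $\{1,\dots,n\}$ with $r\ge1$ elements. We call $(I_1,\dots,I_m)$ an \emph{$n$-Horn tuple} if, for any complete flags $E^1,\dots,E^m$ in $\C^n$, there is an $r$-dimensional subspace $V$ with
\[
\dim\big(V\cap E^j_{i_j(\ell)}\big)\ge\ell\qquad(1\le j\le m,\ 1\le\ell\le r).
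\]
Define partitions by $\pi^j_\ell=n-r+\ell-i_j(\ell)$. By Schubert calculus~\cite{Fu00}, the tuple is $n$-Horn exactly when the representation $V(\pi^1)\otimes\dots\otimes V(\pi^m)$ of $GL_r(\C)$ contains some $V(\pi)$ with $\pi_1\le n-r$. When $n$ is understood, we write $\overline I=\{n+1-i\mid i\in I\}$.

As in~\cite{BLT09}, negative indices will count from the bottom of the spectrum. Finite subsets $I_1,\dots,I_m$ of $\Z\setminus\{0\}$ form a \emph{Horn tuple} if, for all large $N$, replacing each negative element $i$ by $N+1+i$ gives an $N$-Horn tuple. Sets $I,J,K$ of positive integers form a \emph{Horn triple} $(I,J,K)$ if $(K,-I,-J)$ is a Horn tuple.

\begin{lemma}\label{lem:shift}
Let $(I_1,\dots,I_m)$ be $n$-Horn, and let $q_j\ge0$ be integers with $\sum_jq_j\le n$. Then the sets
\[
\widetilde I_j=\{i+m-1\mid i\in I_j,\ i\le q_j\}\cup\{i-n-2\mid i\in I_j,\ i>q_j\}
\]
form a Horn tuple, and none of them contains $-1$. In particular, if $(K,\overline I,\overline J)$ is $n$-Horn, then $(I+1,J+1,K+2)$ is a Horn triple.
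\end{lemma}
\begin{proof}
Let $r_j$ be the number of elements of $I_j$ that are at most $q_j$. Choosing flags for which the spaces $E^j_{q_j}$ are linearly independent, we see that $r'=\sum_jr_j$ is at most $r$. Write $1^k$ for the partition with $k$ parts equal to $1$. Then $\bigotimes_jV(1^{r_j})$ contains $V(1^{r'})$, and $V(1^r)^{\otimes m}=V(m1^r)$.

The tuples $(\pi^1,\dots,\pi^m,\pi)$ with $V(\pi)\subseteq\bigotimes_jV(\pi^j)$ form a semigroup under addition~\cite{Z99}. Hence, for $N\ge n$,
\[
V\big(\pi+(N-n)1^{r'}+m1^r\big)\subseteq\bigotimes_jV\big(\pi^j+(N-n)1^{r_j}+1^r\big).
\]
If $\pi_1\le n-r$, the partition on the left has first part at most $N+m-r$. The partitions on the right therefore define an $(N+m)$-Horn tuple. Its entries are $i_j(\ell)+m-1$ for $\ell\le r_j$, and $i_j(\ell)+N-n+m-1$ for $\ell>r_j$. This is the tuple obtained from $(\widetilde I_j)_j$ in size $N+m$. For the last assertion take $m=3$ and $(q_1,q_2,q_3)=(n,0,0)$.
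\end{proof}

\subsection{Horn inequalities}
Nonincreasing vectors $\alpha^1,\dots,\alpha^m\in\R^n$ \emph{satisfy the Horn inequalities} if
\[
\sum_j\sum_{i\in I_j}\alpha^j_i\le0
\]
for every $n$-Horn tuple.

For a finite set $I\subset\Z\setminus\{0\}$, let $F_I$ be the union of the intervals $(i-1,i)$ for positive $i\in I$ and $(i,i+1)$ for negative $i\in I$. An \emph{eigenvalue function} is a function $\Lambda:\R\setminus\{0\}\to\R$ that is nonincreasing on each half-line and satisfies $t\Lambda(t)\ge0$. Eigenvalue functions $\Lambda_1,\dots,\Lambda_m$ \emph{satisfy the Horn inequalities} if
\begin{equation}\label{eq:Horn}
\sum_j\int_{\delta F_{I_j}}\Lambda_j(t)\,dt\le0
\end{equation}
for every $\delta>0$ and every Horn tuple in which no set contains $-1$. The restriction ensures that none of the integrals is $-\infty$.

\begin{lemma}\label{lem:discrete}
Suppose that $\Lambda_1,\dots,\Lambda_m$ satisfy the Horn inequalities. Let $\delta>0$ and $\sum_jq_j\le n$. Then the vectors given by
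\[
\alpha^j_i=\begin{cases}\Lambda_j\big((i+m-1)\delta\big),&1\le i\le q_j,\\ \Lambda_j\big((i-n-1)\delta\big),&q_j<i\le n,\end{cases}
\]
satisfy the Horn inequalities.
\end{lemma}
\begin{proof}
The vectors are nonincreasing. For an $n$-Horn tuple $(I_j)_j$, the numbers $\alpha^j_i$, $i\in I_j$, are the values of $\Lambda_j$ at the right endpoints of the intervals that make up $\delta F_{\widetilde I_j}$. Thus $\delta\sum_{i\in I_j}\alpha_i^j\le\int_{\delta F_{\widetilde I_j}}\Lambda_j$, and Lemma~\ref{lem:shift} applies.
\end{proof}

\subsection{Matrices}
We write $\eig(A)$ for the nonincreasing list of eigenvalues of a Hermitian matrix, and put $\alpha^*=(-\alpha_n,\dots,-\alpha_1)$. Inequalities between vectors are coordinatewise.

\begin{thm}\label{thm:matrix}
Let all vectors below be nonincreasing and of length $n$.
\begin{enumerate}
\item[(a)] \textup{(\cite{Kl98,KT99})} There are Hermitian matrices with $\eig(A_j)=\alpha^j$ and $\sum_jA_j=0$ if and only if the $\alpha^j$ satisfy the Horn inequalities and $\sum_{i,j}\alpha^j_i=0$.
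\item[(b)] \textup{(\cite[Proposition 3.2]{BLT09})} Suppose that $\alpha^j\le\beta^j$ for all $j$, and that both $(\alpha^j)_j$ and $((\beta^j)^*)_j$ satisfy the Horn inequalities. Then there are Hermitian matrices with $\sum_jA_j=0$ and $\alpha^j\le\eig(A_j)\le\beta^j$.
\item[(c)] \textup{(\cite{Kl00})} Strictly positive vectors $\alpha,\beta,\gamma$ are the singular values of matrices $A$, $B$, $AB$ if and only if their logarithms are the eigenvalues of Hermitian matrices $H$, $H'$, $H+H'$.
\end{enumerate}
\end{thm}

Suppose that $(\alpha^j)_j$ satisfies the Horn inequalities, and fix $j_0$. Apply (b) with $\beta^j=\alpha^j$ for $j\ne j_0$, and with $\beta^{j_0}$ obtained by adding a large constant to $\alpha^{j_0}$. This gives Hermitian matrices with
\begin{equation}\label{eq:raise}
\sum_jA_j=0,\qquad\eig(A_{j_0})\ge\alpha^{j_0},\qquad\eig(A_j)=\alpha^j\quad(j\ne j_0).
\end{equation}
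Lowering the eigenvalues of $A_{j_0}$, we recover the theorem of~\cite{Fu00b} that there are Hermitian matrices with
\begin{equation}\label{eq:major}
\sum_jA_j\le0,\qquad\eig(A_j)=\alpha^j\quad(1\le j\le m).
\end{equation}

\begin{lemma}\label{lem:multmatrix}
Let $\alpha,\beta,\gamma\in[0,\infty)^n$ be nonincreasing, and suppose that
\[
\prod_{k\in K}\gamma_k\le\prod_{i\in I}\alpha_i\prod_{j\in J}\beta_j
\]
whenever $(K,\overline I,\overline J)$ is $n$-Horn. Then there are $A,B\in M_{2n}(\C)$ such that the singular values of $A$, $B$, $AB$ are $\alpha$, $\beta$, $\gamma$, each followed by $n$ zeros.
\end{lemma}
\begin{proof}
First let all entries be positive. The vectors $\log\gamma$, $(\log\alpha)^*$, $(\log\beta)^*$ satisfy the Horn inequalities. By~\eqref{eq:raise} with $j_0=2$ and Theorem~\ref{thm:matrix}(c), there are $\alpha'\le\alpha$ and a unitary $W$ such that $\diag(\alpha')W\diag(\beta)$ has singular values $\gamma$. This matrix equals $\diag(\alpha)C\diag(\beta)$ for a contraction $C$. Let $U$ be a $2n\times2n$ unitary with upper left corner $C$, and take $A=\diag(\alpha,0)$ and $B=U\diag(\beta,0)$.

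In general, the hypothesis holds for $\alpha+\eps$, $\beta+\eps$, $\gamma+\eps'$ when $0<\eps'\ll\eps$. Let $\eps\to0$ and use compactness of the unitary group.
\end{proof}

\subsection{Finite factors}
We use the singular numbers $s_a(t)$ of measurable operators, and their standard properties, as in~\cite{FK86}. Let $\mathcal Q$ be a II$_1$ factor whose trace has total mass $N\delta$. For a self-adjoint $c$ affiliated with $\mathcal Q$, let $\ell_c$ be the nonincreasing function on $(0,N\delta)$ with the same distribution as $c$.

\begin{thm}\label{thm:finite}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(\cite{BCDLT10})} If $c_1,\dots,c_m\in\mathcal Q$ are self-adjoint and $\sum_jc_j\le\eps1$, then for every $N$-Horn tuple of $r$-element sets,
\[
\sum_j\int_{\delta F_{I_j}}\ell_{c_j}\le\eps r\delta.
\]
\item[(b)] \textup{(\cite{BCDL})} If $a,b\in\mathcal Q$ and $(K,\overline I,\overline J)$ is $N$-Horn, then, with $-\infty$ allowed,
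\[
\int_{\delta F_K}\log s_{ab}\le\int_{\delta F_I}\log s_a+\int_{\delta F_J}\log s_b.
\]
\end{enumerate}
\end{thm}

These forms follow from the cited ones. For three operators with sum zero, \cite{BCDLT10} and Theorem~\ref{thm:matrix}(a) show that the averages of the $\ell_{c_j}$ over the $N$ intervals of length $\delta$ are the eigenvalues of three matrices with sum zero. Induction on partial sums extends this to $m$ operators. To obtain (a), replace $c_1$ by $-\sum_{j>1}c_j\ge c_1-\eps1$. Similarly, it is shown in~\cite{BCDL} that the geometric means of $s_a,s_b,s_{ab}$ over these intervals are the singular values of matrices $A,B,AB$. Part (b) then follows from Theorem~\ref{thm:matrix}(a),(c) and the density of the invertible matrices.

\section{Preliminaries in type III algebras}\label{sec:III}

From now on $\M$ is a von Neumann algebra of type III with separable predual. It need not be a factor. The letters $u,v,w$ in an infimum range over its unitary group.

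\subsection{The core and singular numbers}
We refer to~\cite{Ta,Te81} for the following facts. The continuous core $\N\supseteq\M$ is of type II$_\infty$. It carries a trace $\tau$ and a dual action $\theta$ with $\tau\circ\theta_s=e^{-s}\tau$. The space $L^p(\M)$, $1\le p<\infty$, consists of the $\tau$-measurable operators $h$ with $\theta_s(h)=e^{-s/p}h$, and
\begin{equation}\label{eq:weak}
\tau\big(\one_{(c,\infty)}(|h|)\big)=c^{-p}\|h\|_p^p\qquad(c>0).
\end{equation}
We identify $L^1(\M)$ with $\M_*$, and write $\tr$ for evaluation at $1$.

Write the center of $\N$ as $L^\infty(X,\mu)$, with $\mu$ a probability measure. The restriction of $\theta$ to the center is the flow of weights. We have
\[
\N=\int_X^\oplus\N_x\,d\mu(x),\qquad\tau=\int_X^\oplus\tau_x\,d\mu(x),
\]
where the $\N_x$ are II$_\infty$ factors. Measurable operators decompose as $h=\int^\oplus h_x\,d\mu(x)$, compatibly with sums, products and functional calculus~\cite{L74}. For $h\in L^p(\M)$ put
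\[
d_h(c)(x)=\tau_x\big(\one_{(c,\infty)}(|h_x|)\big),\qquad s_h(x,t)=\inf\{c>0\mid d_h(c)(x)\le t\}.
\]
By~\eqref{eq:weak}, almost every $h_x$ is \emph{compact}, in the sense that $d_h(c)(x)<\infty$ for all $c>0$. Also $\log^+s_h(x,\cdot)$ is integrable for almost every $x$, because
\[
\int_X\int_0^\infty\log^+s_h(x,t)\,dt\,d\mu(x)=\int_1^\infty c^{-p}\|h\|_p^p\,\frac{dc}c<\infty.
\]
For self-adjoint $h=h_+-h_-$ we define the eigenvalue function
\[
\Lambda_h(x,t)=\begin{cases}s_{h_+}(x,t),&t>0,\\-s_{h_-}(x,-t),&t<0.\end{cases}
\]
The same formula defines $\Lambda_a(t)$ for a compact self-adjoint $a$ affiliated with a II$_\infty$ factor. Changing $\mu$ to an equivalent measure only rescales $t$ by a function of $x$, so it does not affect conditions such as~\eqref{eq:Horn}.

\subsection{Unitary orbits}
Identify $L^1(X,\mu)$ with the predual of the center. For $\chi\in L^1(X,\mu)$ put
\[
D_c\chi=c\,\chi\circ\theta_{\log c}\quad(c>0),\qquad D_0\chi=0.
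\]
These operators are positive and strongly continuous in $c$. They satisfy $D_cD_{c'}=D_{cc'}$ and $\|D_c\chi\|_1=c\|\chi\|_1$.

For $y\in L^1(\M)_+$ put $\widehat y=d_y(1)\in L^1(X,\mu)$. Then $\|\widehat y\|_1=\|y\|_1$. From $\theta_s(y)=e^{-s}y$ and $\tau\circ\theta_s=e^{-s}\tau$ we get
\begin{equation}\label{eq:scale}
\widehat{cy}=D_c\widehat y,\qquad d_y(c)=D_{1/c}\widehat y.
\end{equation}
The map $y\mapsto\widehat y$ is additive on elements with orthogonal supports, and $\widehat{vyv^*}=\widehat y$ for every isometry $v\in\M$.

\begin{thm}[Haagerup and St{\o}rmer~\cite{HS90}]\label{thm:HS}
For $y,z\in L^1(\M)_+$,
\[
\inf_u\|uyu^*-z\|_1=\|\widehat y-\widehat z\|_1.
\]
A function $\chi\in L^1(X,\mu)_+$ has the form $\widehat y$ if and only if $D_c\chi\ge\chi$ for all $c\ge1$.
\end{thm}

We also use the generalized Powers--St{\o}rmer inequality $\|a-b\|_p^p\le\|a^p-b^p\|_1$ for $a,b\in L^p(\M)_+$; see Kosaki's appendix to~\cite{HN89}.

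\begin{lemma}\label{lem:orbits}
For $a,b\in L^p(\M)$,
\[
\inf_{u,v}\|uav-b\|_p^p\le\big\|\widehat{|a|^p}-\widehat{|b|^p}\big\|_1.
\]
For self-adjoint $h,k\in L^p(\M)$,
\[
\inf_u\|uhu^*-k\|_p^p\le\big\|\widehat{h_+^p}-\widehat{k_+^p}\big\|_1+\big\|\widehat{h_-^p}-\widehat{k_-^p}\big\|_1.
\]
\end{lemma}
\begin{proof}
Let $w\in\M$ be a partial isometry, and let $e=w^*w$. Write $e=\sum_{i\ge1}f_i$ with every $f_i$ equivalent to $e$, and put $e_n=f_1+\dots+f_n$. The projections $1-e_n$ and $1-we_nw^*$ have central support $1$, so they are equivalent. Thus $we_n$ extends to a unitary $u_n$. If $y\in L^p(\M)$ and $ey=y$, then
\[
\|u_ny-wy\|_p\le2\|(e-e_n)y\|_p\to0.
\]
Applying this to polar decompositions, we may replace $a,b$ by $|a|,|b|$ in the first inequality. It then follows from Theorem~\ref{thm:HS} and the Powers--St{\o}rmer inequality.

For the second, choose isometries $v_1,v_2$ with $v_1v_1^*+v_2v_2^*=1$, and put $h^\flat=v_1h_+v_1^*-v_2h_-v_2^*$. Let $e_\pm$ be the supports of $h_\pm$. Then $w=e_+v_1^*+e_-v_2^*$ is a partial isometry whose initial projection is the support of $h^\flat$, and $wh^\flat w^*=h$. So $h$ and $h^\flat$ have the same closed unitary orbit, and likewise for $k$. Now compare $h^\flat$ with $k^\flat$ using unitaries of the form $v_1uv_1^*+v_2u'v_2^*$, and apply Theorem~\ref{thm:HS} and the Powers--St{\o}rmer inequality to each of the two summands.
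\end{proof}

\section{Inequalities for eigenvalues and singular numbers}\label{sec:ineq}

In the first two propositions $\Pc$ is a II$_\infty$ factor with trace $\Tr$, and all operators are compact measurable operators affiliated with $\Pc$.

\begin{prop}\label{prop:addII}
Let $\Lambda_1,\dots,\Lambda_m$ be eigenvalue functions. Suppose that for every $\eps>0$ there are self-adjoint $a_1,\dots,a_m$ with $\Lambda_{a_j}=\Lambda_j$ such that $e=(\sum_ja_j)_+$ satisfies $s_e(\eps)\le\eps$. Then $\Lambda_1,\dots,\Lambda_m$ satisfy the Horn inequalities.
\end{prop}
\begin{proof}
Fix $\delta>0$ and a Horn tuple of $r$-element sets not containing $-1$. Choose an integer $R$ larger than the absolute values of all its elements. Choose $N\ge mR$ so large that the tuple gives an $N$-Horn tuple. Let $4\eps<\delta$, and take $a_j$ as in the statement.

Replacing $\Pc$ by $M_2(\Pc)$ and $a_j$ by $a_j\oplus0$, we may assume that each $a_j$ has a kernel of infinite trace. There is then a projection $p_j$ of trace $R\delta$, commuting with $a_j$, such that $a_jp_j$ is positive and has singular numbers $\Lambda_j$ on $(0,R\delta)$. Let $f$ be a projection of trace $N\delta$ that dominates all the $p_j$, and put $b_j=fa_jf$. In the finite factor $f\Pc f$ we have, almost everywhere,
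\begin{equation}\label{eq:compress}
\ell_{b_j}(t)\ge\Lambda_j(t)\quad(0<t<R\delta),\qquad\ell_{b_j}(N\delta+t)\ge\Lambda_j(t)\quad(-N\delta<t<0).
\end{equation}
The first inequality holds because $a_jp_j$ is a compression of $b_j$, and the second because $b_j\ge-f(a_j)_-f$.

Intersecting $f$ with spectral projections of $e$ and of the $a_j$, we find a projection $g\le f$ such that $\Tr(f-g)\le2\eps$, $\|eg\|\le\eps$, and every $a_jg$ is bounded. The operators $c_j=ga_jg$ belong to $f\Pc f$ and satisfy $\sum_jc_j\le\eps f$. The support of $c_j-b_j$ has trace at most $4\eps$, so $\ell_{c_j}(t)\ge\ell_{b_j}(t+4\eps)$. Theorem~\ref{thm:finite}(a) and~\eqref{eq:compress} give
\[
\sum_j\int_{\delta F_{I_j}}\Lambda_j(t+4\eps)\,dt\le\eps r\delta.
\]
Since $-1\notin I_j$, the integrands are finite and bounded below. They increase almost everywhere to $\Lambda_j$ as $\eps\downarrow0$, which proves~\eqref{eq:Horn}.
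\end{proof}

\begin{prop}\label{prop:multII}
Let $\sigma_1,\sigma_2$ and $s_c$ be singular number functions with integrable $\log^+$. Suppose that for every $\eps>0$ there are $a,b$ with $s_a=\sigma_1$, $s_b=\sigma_2$ and $s_{c-ab}(\eps)\le\eps$. Then, for every Horn triple $(I,J,K)$ and every $\delta>0$,
\begin{equation}\label{eq:multII}
\int_{\delta F_K}\log s_c\le\int_{\delta F_I}\log\sigma_1+\int_{\delta F_J}\log\sigma_2.
\end{equation}
\end{prop}
\begin{proof}
Let $k=\max K$. We may assume that $s_c>0$ on $(0,k\delta)$, since otherwise the left side is $-\infty$. By monotone convergence, each integral $\int_{\delta F}\log s=\delta\int_F\log s(\delta t)\,dt$ is continuous from the left in $\delta$. After decreasing $\delta$ slightly, we may therefore assume that $s_c(t)>0$ for some $t>k\delta$.

Choose $N>k$ such that $(K,\overline I,\overline J)$ is $N$-Horn. Let $2\eps<\delta$, and take $a,b$ as in the statement. Choose a projection $g$ of trace $N\delta$ with $s_{abg}=s_{ab}$ on $(0,N\delta)$. Choose partial isometries $w_1,w_2$ with initial projection $g$ such that the range of $w_1$ contains that of $bg$, and the range of $w_2$ contains that of $aw_1$. Then $a_1=w_2^*aw_1$ and $b_1=w_1^*bg$ are affiliated with $g\Pc g$, and
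\[
s_{a_1}\le\sigma_1,\qquad s_{b_1}\le\sigma_2,\qquad s_{a_1b_1}=s_{abg}.
\]
Choose projections $g',g''\le g$, each of trace at least $N\delta-\eps$, such that $a_2=g'a_1$ and $b_2=b_1g''$ are bounded. For $t<k\delta$,
\[
s_{a_2b_2}(t)\ge s_{ab}(t+2\eps)\ge s_c(t+3\eps)-\eps.
\]
The last expression is bounded below on $(0,k\delta)$ by a positive constant when $\eps$ is small. Apply Theorem~\ref{thm:finite}(b) to $a_2,b_2$ and let $\eps\downarrow0$.
\end{proof}

\begin{thm}\label{thm:necessary}
\leavevmode
\begin{enumerate}
\item[(a)] Let $h_1,\dots,h_m\in L^p(\M)$ be self-adjoint, and suppose that
\[
\inf_{u_1,\dots,u_m}\Big\|\Big(\sum_ju_jh_ju_j^*\Big)_+\Big\|_p=0.
\]
Then the functions $\Lambda_{h_j}(x,\cdot)$ satisfy the Horn inequalities for almost every $x$.
\item[(b)] Let $a\in L^{p_1}(\M)$, $b\in L^{p_2}(\M)$ and $c\in L^p(\M)$, where $1/p=1/p_1+1/p_2$. Suppose that $\inf_{u,v,w}\|c-uavbw\|_p=0$. Then, for almost every $x$,
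\begin{equation}\label{eq:multHorn}
\int_{\delta F_K}\log s_c(x,t)\,dt\le\int_{\delta F_I}\log s_a(x,t)\,dt+\int_{\delta F_J}\log s_b(x,t)\,dt
\end{equation}
for all $\delta>0$ and all Horn triples $(I,J,K)$.
\end{enumerate}
\end{thm}
\begin{proof}
In either case, choose a sequence of unitaries for which the operators $e_\nu$ inside the norm satisfy $\sum_\nu\|e_\nu\|_p^p<\infty$. By~\eqref{eq:weak}, the sum $\sum_\nu d_{e_\nu}(1/k)$ is integrable on $X$ for every $k\ge1$. Hence, for almost every $x$ and every $\eps>0$, we have $s_{e_\nu}(x,\eps)\le\eps$ for large $\nu$. Apply Proposition~\ref{prop:addII} or~\ref{prop:multII} in $\N_x$.
\end{proof}

\section{From matrices to type III algebras}\label{sec:transfer}

\subsection{Amplification}
Given $z_1,\dots,z_k\in L^1(\M)_+$ and integers $n_1,\dots,n_k$, choose isometries $v_{l,i}\in\M$, for $1\le l\le k$ and $1\le i\le n_l$, with mutually orthogonal ranges. For $A=(A_l)_l\in\bigoplus_lM_{n_l}(\C)$ define
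\[
\Phi_p(A)=\sum_l\sum_{i,j}(A_l)_{ij}\,v_{l,i}\,z_l^{1/p}\,v_{l,j}^*\in L^p(\M).
\]
The map $\Phi_p$ is linear and positive, and
\begin{equation}\label{eq:Phimult}
\Phi_{p_1}(A)\Phi_{p_2}(B)=\Phi_p(AB)\qquad(1/p=1/p_1+1/p_2).
\end{equation}
Diagonalizing a matrix amounts to choosing another family of isometries with orthogonal ranges. It follows that $|\Phi_p(A)|^p=\Phi_1(|A|^p)$, and that $\Phi_p(A)_\pm=\Phi_p(A_\pm)$ for Hermitian $A$. Together with~\eqref{eq:scale}, it also gives
\begin{equation}\label{eq:Phihat}
\widehat{\Phi_1(A)}=\sum_l\sum_iD_{\eig(A_l)_i}\widehat{z_l}\qquad(A\ge0).
\end{equation}

\subsection{Averaging along the flow}
For an integrable function $f\ge0$ on $X\times(0,\infty)$, let $d_f(c)(x)$ be the Lebesgue measure of $\{t\mid f(x,t)>c\}$. Put
\[
\Pi(f)=\int_0^\infty D_c\big(d_f(c)\big)\,\frac{dc}c\in L^1(X,\mu).
\]
The integral converges in norm, since the norm of the integrand with respect to $dc$ is $\|d_f(c)\|_1$. The layer cake formula gives
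\begin{equation}\label{eq:contract}
\|\Pi(f)-\Pi(g)\|_1\le\int_0^\infty\|d_f(c)-d_g(c)\|_1\,dc\le\|f-g\|_1.
\end{equation}
For $\chi\in L^1(X,\mu)_+$ put $\Gamma\chi=\int_0^1D_c\chi\,dc/c$. Then
\begin{equation}\label{eq:Gamma}
D_a\Gamma\chi=\int_0^aD_c\chi\,\frac{dc}c,
\end{equation}
which increases with $a$. By Theorem~\ref{thm:HS}, we have $\Gamma\chi=\widehat z$ for some $z\in L^1(\M)_+$.

\begin{lemma}\label{lem:window}
Let $y\in L^1(\M)_+$ and $L>0$. Put $g=\min(s_y,1)\,\one_{\{s_y>e^{-L}\}}$. Then $g$ is integrable and $\|\Pi(g)-L\widehat y\|_1=\|y\|_1$.
\end{lemma}
\begin{proof}
We have $d_g(c)=d_y(\max(c,e^{-L}))$ for $c<1$, and $d_g(c)=0$ for $c\ge1$. In particular $g$ is integrable. By~\eqref{eq:scale}, the range $e^{-L}<c<1$ contributes $L\widehat y$ to $\Pi(g)$. The range $c<e^{-L}$ contributes a positive function of norm $e^{-L}\|d_y(e^{-L})\|_1=\|y\|_1$.
\end{proof}

\subsection{The transfer}
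Fix $m\ge2$, a finite family $\mathcal Y\subset L^1(\M)_+$, and $L>0$. Put $\Sigma=\sum_{y\in\mathcal Y}\|y\|_1$, and define functions on $X$ by
\begin{equation}\label{eq:mesh}
\delta=1+\sum_{y\in\mathcal Y}d_y(1),\qquad q=1+\Big\lfloor\frac1\delta\sum_{y\in\mathcal Y}d_y(e^{-L})\Big\rfloor,\qquad n=mq.
\end{equation}
We often suppress the variable $x$ in these functions. For $y\in\mathcal Y$ we have
\begin{equation}\label{eq:meshbounds}
s_y(x,\delta)\le1,\quad s_y(x,q\delta)\le e^{-L},\quad\int\delta\,d\mu=1+\Sigma,\quad e^{-L}\int n\delta\,d\mu\le m(1+2\Sigma).
\end{equation}
We say that a positive matrix of size $n(x)$, with eigenvalues $a_1\ge\dots\ge a_n$, \emph{samples $y$ at $x$} if
\begin{equation}\label{eq:sample}
a_i\le s_y(x,i\delta)\quad(1\le i\le n),\qquad a_i\ge s_y\big(x,(i+m)\delta\big)\quad(1\le i\le q).
\end{equation}

\begin{prop}\label{prop:transfer}
For each integer $N$ let $\Sc_N$ be a subset of $M_N(\C)^{m'}$, where $m'$ is fixed. For $y\in\mathcal Y$ let $Y_y:\Sc_N\to M_N(\C)_+$ be continuous. Suppose that for almost every $x$ there is $S\in\Sc_{n(x)}$ such that $Y_y(S)$ samples $y$ at $x$ for all $y\in\mathcal Y$. Then there are finitely many $S_l\in\Sc_{n_l}$ and $z_l\in L^1(\M)_+$ such that the elements $y'=\Phi_1\big((Y_y(S_l))_l\big)$ satisfy
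\[
\|\widehat{y'}-\widehat y\|_1\le C/L\qquad(y\in\mathcal Y),
\]
where $C$ depends only on $m$ and $\Sigma$.
\end{prop}
\begin{proof}
Enumerate a countable dense subset of each $\Sc_N$, and put $\eta=1/(n\delta)$. Let $S(x)$ be the first element in the list for $\Sc_{n(x)}$ for which all the inequalities~\eqref{eq:sample} hold with error less than $\eta(x)$, for every $y$. It exists by continuity, and it is a measurable function of $x$ with countably many values. Thus, up to a null set, $X$ is partitioned into sets $X_1,X_2,\dots$ on which $n=n_l$ and $S=S_l$ are constant.

Fix $y$. Let $f(x,t)$ be the $i$-th eigenvalue of $Y_y(S(x))$ when $(i-1)\delta<t\le i\delta$ and $i\le n$, and let $f(x,t)=0$ for $t>n\delta$. Put $\tilde s=\min(s_y,1)$, and let $g$ be as in Lemma~\ref{lem:window}. For $0<t\le q\delta$, the relations~\eqref{eq:meshbounds} and~\eqref{eq:sample} give
\[
\tilde s\big(x,t+(m+1)\delta\big)-\eta\le f(x,t)\le\tilde s(x,t)+\eta,\qquad|\tilde s(x,t)-g(x,t)|\le e^{-L}.
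\]
For $t>q\delta$ we have $g(x,t)=0$ and $0\le f(x,t)\le e^{-L}+\eta$. Since $\tilde s(x,\cdot)$ is nonincreasing with values in $[0,1]$,
\[
\int_0^\infty\Big(\tilde s(x,t)-\tilde s\big(x,t+(m+1)\delta\big)\Big)\,dt\le(m+1)\delta.
\]
Therefore
\[
\int_0^\infty|f(x,t)-g(x,t)|\,dt\le(m+1)\delta+e^{-L}n\delta+1,
\]
and by~\eqref{eq:meshbounds},
\[
\|f-g\|_1\le C_0:=(m+1)(1+\Sigma)+m(1+2\Sigma)+1.
\]
In particular $f$ is integrable. Choose $k$ such that, for every $y$, the restriction $f_k$ of $f$ to $(X_1\cup\dots\cup X_k)\times(0,\infty)$ satisfies $\|f-f_k\|_1\le1$.

For $l\le k$ choose $z_l\in L^1(\M)_+$ with $\widehat{z_l}=L^{-1}\Gamma(\delta\one_{X_l})$. These elements do not depend on $y$. If $a_{l,i}$ are the eigenvalues of $Y_y(S_l)$, then $d_{f_k}(c)=\sum_{a_{l,i}>c}\delta\one_{X_l}$. Thus~\eqref{eq:Gamma} and~\eqref{eq:Phihat} give
\[
\Pi(f_k)=\sum_{l\le k}\sum_iD_{a_{l,i}}\Gamma(\delta\one_{X_l})=L\,\widehat{y'}.
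\]
By~\eqref{eq:contract} and Lemma~\ref{lem:window}, $L\|\widehat{y'}-\widehat y\|_1\le C_0+1+\Sigma$.
\end{proof}

\section{The additive Horn problem in type III algebras}\label{sec:add}

Fix $m\ge2$ and $1\le p<\infty$. We consider three sets of $m$-tuples $h=(h_1,\dots,h_m)$ of self-adjoint elements of $L^p(\M)$:
\begin{align*}
\Hc&=\Big\{h\;\Big|\;\inf_{u_1,\dots,u_m}\Big\|\sum_ju_jh_ju_j^*\Big\|_p=0\Big\},\\
\Hc^-&=\Big\{h\;\Big|\;\inf_{u_1,\dots,u_m}\Big\|\Big(\sum_ju_jh_ju_j^*\Big)_+\Big\|_p=0\Big\},\\
\widetilde\Hc&=\big\{h\;\big|\;\text{the $\Lambda_{h_j}(x,\cdot)$ satisfy the Horn inequalities for a.e.\ $x$}\big\}.
\end{align*}

\begin{thm}\label{thm:add}
We have
\[
\Hc^-=\widetilde\Hc\qquad\text{and}\qquad\Hc=\widetilde\Hc\cap(-\widetilde\Hc).
\]
If $p=1$, then also $\Hc=\{h\in\widetilde\Hc\mid\sum_j\tr h_j=0\}$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:necessary}(a) gives $\Hc^-\subseteq\widetilde\Hc$. Since $\Hc\subseteq\Hc^-\cap(-\Hc^-)$, it also gives $\Hc\subseteq\widetilde\Hc\cap(-\widetilde\Hc)$.

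For the reverse inclusions, let $\mathcal Y$ be the family of the $2m$ elements $(h_j)_\pm^p$. Fix $L>0$, and define $\delta,q,n$ by~\eqref{eq:mesh}. Fix $x$, and write $s_j^\pm(t)=s_{(h_j)_\pm}(x,t)$. Define vectors in $\R^n$ by
\[
\alpha^j_i=\begin{cases}s_j^+\big((i+m-1)\delta\big),&i\le q,\\-s_j^-\big((n+1-i)\delta\big),&i>q,\end{cases}
\qquad
\beta^j_i=\begin{cases}s_j^+(i\delta),&i\le n-q,\\-s_j^-\big((n-i+m)\delta\big),&i>n-q.\end{cases}
\]
Since $q\le n-q$, we have $\alpha^j\le\beta^j$. The $\alpha^j$ are the vectors that Lemma~\ref{lem:discrete} attaches to $h$ when all $q_j=q$, and the $(\beta^j)^*$ are those it attaches to $-h$. Moreover, if $A_j$ is Hermitian and
\begin{equation}\label{eq:between}
\alpha^j\le\eig(A_j)\le\beta^j,
\end{equation}
then $(A_j)_\pm^p$ samples $(h_j)_\pm^p$ at $x$. This is immediate from~\eqref{eq:sample}, because the singular number function of $(h_j)_\pm^p$ is $(s_j^\pm)^p$.

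Suppose that $h\in\widetilde\Hc\cap(-\widetilde\Hc)$. By Lemma~\ref{lem:discrete} and Theorem~\ref{thm:matrix}(b), for almost every $x$ there are Hermitian matrices satisfying~\eqref{eq:between} and $\sum_jA_j=0$. Apply Proposition~\ref{prop:transfer}, with $\Sc_N$ the set of Hermitian $m$-tuples with sum zero and with the maps $(A_j)_j\mapsto(A_j)_\pm^p$. We obtain tuples $S_l=(A_{j,l})_j$. The self-adjoint elements $k_j=\Phi_p((A_{j,l})_l)$ satisfy $\sum_jk_j=0$ and
\[
\big\|\widehat{(k_j)_\pm^p}-\widehat{(h_j)_\pm^p}\big\|_1\le C/L.
\]
By Lemma~\ref{lem:orbits}, there are unitaries with $\|u_jh_ju_j^*-k_j\|_p\le(3C/L)^{1/p}$. As $C$ does not depend on $L$, we conclude that $h\in\Hc$.

Suppose only that $h\in\widetilde\Hc$. Use~\eqref{eq:major} in place of Theorem~\ref{thm:matrix}(b), and let $\Sc_N$ be the set of Hermitian tuples with $\sum_jA_j\le0$. The same argument gives $k_j$ and $u_j$ with $\sum_jk_j\le0$. Hence
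\[
\sum_ju_jh_ju_j^*\le e:=\sum_j(u_jh_ju_j^*-k_j).
\]
The singular numbers, with respect to $\tau$, of the positive part of the left side are at most those of $e$. By~\eqref{eq:weak}, its norm is at most $\|e\|_p\le m(3C/L)^{1/p}$. So $h\in\Hc^-$.

The assertion for $p=1$ follows from the identity $\|k\|_1=2\|k_+\|_1-\tr k$ for self-adjoint $k\in L^1(\M)$.
\end{proof}

For positive functionals, only the Horn triples are needed.

\begin{cor}\label{cor:states}
Let $\varphi,\psi,\omega\in\M_*^+$. Then $\omega$ lies in the norm closure of
\[
\{u\varphi u^*+v\psi v^*\mid u,v\in\M\text{ unitary}\}
\]
if and only if $\omega(1)=\varphi(1)+\psi(1)$ and, for almost every $x$,
\begin{equation}\label{eq:states}
\int_{\delta F_K}s_\omega(x,t)\,dt\le\int_{\delta F_I}s_\varphi(x,t)\,dt+\int_{\delta F_J}s_\psi(x,t)\,dt
\end{equation}
for all $\delta>0$ and all Horn triples with $1\notin I\cup J$.
\end{cor}
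\begin{proof}
Necessity is Theorem~\ref{thm:add} for $(\omega,-\varphi,-\psi)$ and the tuples $(K,-I,-J)$.

For sufficiency take $m=3$ and $\mathcal Y=\{\varphi,\psi,\omega\}$. When $(q_1,q_2,q_3)=(n,0,0)$, the proof of Lemma~\ref{lem:discrete} uses only the inequalities~\eqref{eq:states}. By~\eqref{eq:major}, there are positive matrices $A,B,H$ of size $n$ with $H\le A+B$ and with respective eigenvalues
\begin{equation}\label{eq:poseig}
s_\varphi(x,i\delta),\qquad s_\psi(x,i\delta),\qquad s_\omega\big(x,(i+2)\delta\big)\qquad(1\le i\le n).
\end{equation}
They sample $\varphi,\psi,\omega$ at $x$. Proposition~\ref{prop:transfer} and Theorem~\ref{thm:HS} give positive functionals $\varphi',\psi',\omega'$ with $\omega'\le\varphi'+\psi'$, each at distance at most $C/L$ from the corresponding orbit. Then
\[
\|\varphi'+\psi'-\omega'\|=\varphi'(1)+\psi'(1)-\omega'(1)\le3C/L.
\]
Let $L\to\infty$.
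\end{proof}

\section{The multiplicative Horn problem in type III algebras}\label{sec:mult}

Let $1\le p,p_1,p_2<\infty$ with $1/p=1/p_1+1/p_2$. Let $a\in L^{p_1}(\M)$ and $b\in L^{p_2}(\M)$. Denote by $\Gc_{a,b}$ the closure in $L^p(\M)$ of the set of products $uavbw$ with $u,v,w\in\M$ unitary. Denote by $\widetilde\Gc_{a,b}$ the set of $c\in L^p(\M)$ such that, for almost every $x$, the inequality~\eqref{eq:multHorn} holds for all $\delta>0$ and all Horn triples. In contrast with finite algebras, no reverse inequalities and no determinant identity appear.

\begin{thm}\label{thm:mult}
We have $\Gc_{a,b}=\widetilde\Gc_{a,b}$.
\end{thm}
\begin{proof}
The inclusion $\Gc_{a,b}\subseteq\widetilde\Gc_{a,b}$ is Theorem~\ref{thm:necessary}(b).

Let $c\in\widetilde\Gc_{a,b}$. Take $m=3$ and $\mathcal Y=\{|a|^{p_1},|b|^{p_2},|c|^p\}$. Fix $L>0$, and define $\delta,q,n$ by~\eqref{eq:mesh}. For $1\le i\le q$ put
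\[
\alpha_i=s_a(x,i\delta),\qquad\beta_i=s_b(x,i\delta),\qquad\gamma_i=s_c\big(x,(i+2)\delta\big).
\]
Suppose that $(K,\overline I,\overline J)$ is $q$-Horn. By Lemma~\ref{lem:shift}, $(I+1,J+1,K+2)$ is a Horn triple. Monotonicity and~\eqref{eq:multHorn} give, for almost every $x$,
\begin{align*}
\delta\sum_{k\in K}\log\gamma_k&\le\int_{\delta F_{K+2}}\log s_c\le\int_{\delta F_{I+1}}\log s_a+\int_{\delta F_{J+1}}\log s_b\\
&\le\delta\sum_{i\in I}\log\alpha_i+\delta\sum_{j\in J}\log\beta_j.
\end{align*}
Apply Lemma~\ref{lem:multmatrix} and pad the resulting matrices with zeros to size $n=3q$. We obtain $A,B$ such that $|A|^{p_1}$, $|B|^{p_2}$, $|AB|^p$ sample the three elements of $\mathcal Y$ at $x$.

Now use Proposition~\ref{prop:transfer} with $\Sc_N=M_N(\C)^2$ and these three maps. It provides pairs $(A_l,B_l)$. Put $a'=\Phi_{p_1}((A_l)_l)$ and $b'=\Phi_{p_2}((B_l)_l)$. By~\eqref{eq:Phimult}, $a'b'=\Phi_p((A_lB_l)_l)$. Lemma~\ref{lem:orbits} gives unitaries $u_1,\dots,u_6$ for which each of
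\[
\|u_1au_2-a'\|_{p_1}^{p_1},\qquad\|u_3bu_4-b'\|_{p_2}^{p_2},\qquad\|u_5cu_6-a'b'\|_p^p
\]
is at most $2C/L$. By H\"older's inequality, $\|u_1au_2u_3bu_4-u_5cu_6\|_p\to0$ as $L\to\infty$. Thus $c\in\Gc_{a,b}$.
\end{proof}

\section{The Horn problem in type III factors}\label{sec:factors}

If $\M$ is a factor of type III$_1$, then $X$ is a point and $s_h(t)=\|h\|_p\,t^{-1/p}$. The conditions of Theorem~\ref{thm:add} then involve only the numbers $\|(h_j)_\pm\|_p$.

If $\M$ is a factor of type III$_\lambda$ with $0<\lambda<1$, the flow of weights is translation on $\R/(\log\lambda)\Z$, and we take $\mu$ to be Haar measure. By~\eqref{eq:scale}, the functions $s_h(x,\cdot)$ at different points $x$ differ by a rescaling of the variable and of the values, and the rescaling is the same for all $h\in L^p(\M)$. Our inequalities are insensitive to such rescalings, so it suffices to use one base point. In this way each $h$ has a single function $s_h$, with
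\[
s_h(\lambda t)=\lambda^{-1/p}s_h(t).
\]
By Theorem~\ref{thm:HS}, every nonnegative, nonincreasing, right-continuous function with this property occurs.

These periodic inequalities contain the matrix ones. For each $\lambda\in(0,1)$, fix a factor of type III$_\lambda$ and a positive functional $z$ on it whose singular number function takes the value $\lambda^k$ on an interval of length $\lambda^{-k}$, for every $k\in\Z$. For a nonincreasing $\alpha\in[0,\infty)^n$, let $\varphi_{\alpha,\lambda}=\Phi_1(\diag\alpha)$, where $\Phi_1$ is formed from the single element $z$.

\begin{prop}\label{prop:contains}
Nonincreasing vectors $\alpha,\beta,\gamma\in[0,\infty)^n$ are the eigenvalues of Hermitian matrices $A$, $B$, $A+B$ if and only if, for every $\lambda\in(0,1)$, the functional $\varphi_{\gamma,\lambda}$ is a norm limit of sums $u\varphi_{\alpha,\lambda}u^*+v\varphi_{\beta,\lambda}v^*$.
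\end{prop}
\begin{proof}
If the matrices exist, apply $\Phi_1$ to them and use~\eqref{eq:Phihat} and Theorem~\ref{thm:HS}.

Conversely, evaluation at $1$ gives $\sum_i\gamma_i=\sum_i\alpha_i+\sum_i\beta_i$. The singular number function of $\varphi_{\alpha,\lambda}$ is the nonincreasing arrangement of the values $\lambda^k\alpha_i$, taken with lengths $\lambda^{-k}$. The values with $k<0$ occupy total length at most $n\lambda/(1-\lambda)$, and those with $k>0$ are at most $\lambda\alpha_1$. As $\lambda\to0$, this function therefore converges almost everywhere, and boundedly away from $0$, to the step function equal to $\alpha_i$ on $[i-1,i)$ and to $0$ on $[n,\infty)$. The same holds for $\beta$ and $\gamma$.

By Corollary~\ref{cor:states} and Fatou's lemma, the three step functions satisfy~\eqref{eq:states}. As in~\eqref{eq:poseig}, with $\delta=1/k$ and matrices of size $kn$, we obtain positive matrices $H\le A+B$. Embed them in a II$_1$ factor of total trace $n$. Then $\ell_A$, $\ell_B$, $\ell_H$ converge boundedly, almost everywhere, to the step functions as $k\to\infty$. Theorem~\ref{thm:finite}(a) shows that $\gamma,\alpha^*,\beta^*$ satisfy the Horn inequalities, and Theorem~\ref{thm:matrix}(a) completes the proof.
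\end{proof}

Finally, by~\eqref{eq:scale}, the singular number function of $h\in L^p(\M)$ is determined by $\widehat{|h|^p}$ and the flow of weights. Every type III factor with separable predual has the same flow of weights as some injective factor~\cite{Ta}. Theorems~\ref{thm:HS}, \ref{thm:add} and~\ref{thm:mult} therefore give the following.

\begin{cor}
Expressed in terms of the invariants $\widehat{h_\pm^p}$ and $\widehat{|h|^p}$, the solutions of the additive and multiplicative Horn problems in a type III factor with separable predual are the same as in an injective factor with the same flow of weights.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BCDL} H.~Bercovici, B.~Collins, K.~Dykema and W.~S.~Li, \emph{Characterization of singular numbers of products of operators in matrix algebras and finite von Neumann algebras}, Bull. Sci. Math. \textbf{139} (2015), 400--419.

\bibitem{BCDLT10} H.~Bercovici, B.~Collins, K.~Dykema, W.~S.~Li and D.~Timotin, \emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. \textbf{258} (2010), 1579--1627.

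\bibitem{BL01} H.~Bercovici and W.~S.~Li, \emph{Inequalities for eigenvalues of sums in a von Neumann algebra}, Oper. Theory Adv. Appl. \textbf{127}, Birkh\"auser, 2001, 113--126.

\bibitem{BLT09} H.~Bercovici, W.~S.~Li and D.~Timotin, \emph{The Horn conjecture for sums of compact selfadjoint operators}, Amer. J. Math. \textbf{131} (2009), 1543--1567.

\bibitem{CHS85} A.~Connes, U.~Haagerup and E.~St{\o}rmer, \emph{Diameters of state spaces of type III factors}, Lecture Notes in Math. \textbf{1132}, Springer, 1985, 91--116.

\bibitem{CS78} A.~Connes and E.~St{\o}rmer, \emph{Homogeneity of the state space of factors of type III$_1$}, J. Funct. Anal. \textbf{28} (1978), 187--196.

\bibitem{vDH03} W.~van Dam and P.~Hayden, \emph{Universal entanglement transformations without communication}, Phys. Rev. A \textbf{67} (2003), 060302.

\bibitem{FK86} T.~Fack and H.~Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

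\bibitem{Fr00} S.~Friedland, \emph{Finite and infinite dimensional generalizations of Klyachko's theorem}, Linear Algebra Appl. \textbf{319} (2000), 3--22.

\bibitem{Fu00} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem{Fu00b} W.~Fulton, \emph{Eigenvalues of majorized Hermitian matrices and Littlewood--Richardson coefficients}, Linear Algebra Appl. \textbf{319} (2000), 23--36.

\bibitem{HS90} U.~Haagerup and E.~St{\o}rmer, \emph{Equivalence of normal states on von Neumann algebras and the flow of weights}, Adv. Math. \textbf{83} (1990), 180--262.

\bibitem{HN89} F.~Hiai and Y.~Nakamura, \emph{Distance between unitary orbits in von Neumann algebras}, with an appendix by H.~Kosaki, Pacific J. Math. \textbf{138} (1989), 259--294.

\bibitem{HN91} F.~Hiai and Y.~Nakamura, \emph{Closed convex hulls of unitary orbits in von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{323} (1991), 1--38.

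\bibitem{H62} A.~Horn, \emph{Eigenvalues of sums of Hermitian matrices}, Pacific J. Math. \textbf{12} (1962), 225--241.

\bibitem{Kl98} A.~A.~Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. (N.S.) \textbf{4} (1998), 419--445.

\bibitem{Kl00} A.~A.~Klyachko, \emph{Random walks on symmetric spaces and inequalities for matrix spectra}, Linear Algebra Appl. \textbf{319} (2000), 37--59.

\bibitem{KT99} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products. I. Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{L74} M.~J.~J.~Lennon, \emph{On sums and products of unbounded operators in Hilbert space}, Trans. Amer. Math. Soc. \textbf{198} (1974), 273--285.

\bibitem{Ta} M.~Takesaki, \emph{Theory of operator algebras II, III}, Springer, 2003.

\bibitem{Te81} M.~Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, Notes, Copenhagen University, 1981.

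\bibitem{W12} H.~Weyl, \emph{Das asymptotische Verteilungsgesetz der Eigenwerte linearer partieller Differentialgleichungen}, Math. Ann. \textbf{71} (1912), 441--479.

\bibitem{Z99} A.~Zelevinsky, \emph{Littlewood--Richardson semigroups}, New perspectives in algebraic combinatorics, MSRI Publ. \textbf{38}, Cambridge Univ. Press, 1999, 337--345.

\end{thebibliography}
\end{document}
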